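\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Rational points very close to plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mazur asked how close a rational point can come to a plane curve
without lying on it. We study this question near a rational point
$P$ of the curve at which the Taylor coefficients are rational, and
which is neither a flex nor a sextactic point. The osculating conic
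gives near misses of height $H$ at distance $H^{-5/2}$. We improve
the exponent to $76/29$, and show that the near misses at distance
less than $H^{-(3+\sqrt5)/2}$ are Zariski dense. For the points
within $H^{-u}$ of $P$, where $(3-\sqrt5)/2\le u\le1$, we find the
exact answer to Mazur's question. The best exponent is a step
function of $u$ whose steps are ratios of Fibonacci numbers. As an
application, every irreducible integer ternary form of degree
$D\ge3$ with a nonsingular rational zero takes nonzero values
$O(|\mathbf x|^{D-76/29})$ at infinitely many primitive integer
vectors $\mathbf x$.
\end{abstract}

{\footnotesize {\em Keywords}: rational points near curves, near
misses, ternary forms, nodal cubic, Fibonacci staircase

Math Subject Classification 2020: 11J25, 11D75, 14H50}

\section{Introduction}

Let $\cC\subset\RR^2$ be a smooth curve. For a point
$Q=(a/q,b/q)\in\QQ^2$ with $\gcd(a,b,q)=1$, let
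$H(Q)=\max\{|a|,|b|,|q|\}$ be its height. Mazur~\cite{mazur} asked
how near to $\cC$ such a point can get and still miss it. In terms of
exponents, one wants to know for which $v$ the inequality
\begin{equation}\label{miss}
0<\dist(Q,\cC)\ll H(Q)^{-v}
\end{equation}
has infinitely many solutions. If $\cC$ is a conic defined over $\QQ$
then clearing denominators in its equation shows that $v\le2$. For a
general curve, a volume count suggests that every $v<3$ is possible.

The range $v<2$ is well understood for curves with nonzero curvature.
Upper bounds for the number of rational points near such a curve are
due to Huxley~\cite{huxley} and to Vaughan and Velani~\cite{vv}.
Lower bounds were obtained by Beresnevich, Dickinson and
Velani~\cite{bdv} and by Beresnevich and Zorin~\cite{bz}, and an
asymptotic formula by Huang~\cite{huang}. These results apply to
rational conics, so they cannot produce solutions of~\eqref{miss}
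with $v>2$. In that range Adiceam and Marmon~\cite{am} proved upper
bounds for nonsingular algebraic curves, and Elkies~\cite{elkies}
gave an efficient algorithm that lists the solutions of bounded
height.

Infinite families of solutions with large $v$ come from polynomial
identities. One finds a rational curve that has very high contact
with $\cC$ and specialises its parameter, in the same way as Pad\'e
approximants are specialised in the hypergeometric
method~\cite{baker}. Identities of this kind are known for particular
curves, such as the Fermat curves~\cite{elkies} and, for integer
points, the curves $x^n=y^m$ \cite{bs,danilov}. For a general curve
with a rational point, the best construction that we are aware of
uses the osculating conic. It gives $v=5/2$, and all the resulting
points lie on that one conic.

In this paper we go beyond the osculating conic. Let $\cC$ be the
graph of a function $f$ of class $C^7$ on an open interval, and let
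$P=(x_0,f(x_0))$. We call $P$ {\em admissible} if
\begin{itemize}
\item the numbers $x_0,f(x_0),f'(x_0),\ldots,f^{(6)}(x_0)$ are
rational;
\item $P$ is neither a flex nor a sextactic point, i.e.\
$f''(x_0)\ne0$ and the osculating conic meets $\cC$ at $P$ with
multiplicity exactly five.
\end{itemize}
The first condition holds, after interchanging the coordinates if
necessary, at every nonsingular rational point of an algebraic curve
defined over $\QQ$. By Monge's differential equation of conics, the
second one says that $f''$ and
$9(f'')^2f^{(5)}-45f''f'''f^{(4)}+40(f''')^3$ are nonzero at $x_0$.
Throughout the paper $\phi=\frac{1+\sqrt5}{2}$, so that
$\phi^2=2.6180\ldots$, while $76/29=2.6206\ldots$

\begin{theorem}\label{th1}
Suppose that $\cC$ has an admissible point. Then there is a constant
$\kappa>0$ such that
$$
0<\dist(Q,\cC)<\kappa H(Q)^{-76/29}
$$
for infinitely many $Q\in\QQ^2$. Moreover, the points $Q\in\QQ^2$ with
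$$
0<\dist(Q,\cC)<H(Q)^{-\phi^2}
$$
are Zariski dense in the plane.
\end{theorem}

For example, $(0,1)$ is an admissible point of the graph of $e^x$.
Hence $0<|qe^{a/q}-b|\ll q^{-47/29}$ has infinitely many solutions in
integers $a,b,q$ with $|a|<q$. For algebraic curves the first
statement needs no assumption about flexes or sextactic points. We
write $|\mathbf x|$ for the maximum norm of a vector.

\begin{theorem}\label{th2}
Let $F$ be a ternary form of degree $D\ge3$ with integer
coefficients, irreducible over $\QQ$. Suppose that the projective
curve $F=0$ has a nonsingular rational point $P$. Then there is
$\kappa>0$ such that
$$
0<|F(\mathbf x)|<\kappa|\mathbf x|^{D-76/29}
$$
for infinitely many primitive $\mathbf x\in\ZZ^3$. If $P$ is neither
a flex nor a sextactic point, then the primitive solutions of
$0<|F(\mathbf x)|<|\mathbf x|^{D-\phi^2}$ are Zariski dense in the
projective plane.
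\end{theorem}

Theorems~\ref{th1} and~\ref{th2} fall short of the expected exponent
$3$, and they say nothing about curves without rational points.
However, they are best possible in a local sense. The points that we
construct tend to $P$, and close to $P$ we can answer Mazur's
question exactly.

For $0<u\le1$, let $w(u)$ be the supremum of those $v$ for which the
system
\begin{equation}\label{system}
|Q-P|<H(Q)^{-u+\epsilon},\qquad 0<\dist(Q,\cC)<H(Q)^{-v}
\end{equation}
has infinitely many solutions $Q\in\QQ^2$ for every $\epsilon>0$.
Define $w^*(u)$ in the same way, but require the solutions to be
Zariski dense. Both functions are non-increasing, and $w^*\le w$.
Consider the two solutions
$$
(d_n)_{n\ge0}=1,1,2,5,13,34,\ldots,\qquad
(\ell_n)_{n\ge0}=1,4,11,29,76,199,\ldots
$$
of the recurrence
\begin{equation}\label{rec}
e_{n+1}=3e_n-e_{n-1}.
\end{equation}
They consist of Fibonacci and Lucas numbers of odd index.

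\begin{theorem}\label{th3}
Let $P$ be an admissible point of $\cC$.
\begin{enumerate}
\item If $n\ge1$ and $\dfrac{d_n}{d_{n+1}}<u\le\dfrac{d_{n-1}}{d_n}$,
then
$$
w(u)=\frac{d_{n+1}}{d_n}\quad\mbox{and}\quad
w^*(u)=\frac{d_n}{d_{n-1}}.
$$
\item If $\frac38<u\le\phi^{-2}$, then
$\phi^2\le w^*(u)\le w(u)\le3-u$. In particular,
$$
w(\phi^{-2})=w^*(\phi^{-2})=\phi^2.
$$
\item If $u=\ell_{n-1}/\ell_n$ with $n\ge3$, then $w(u)=3-u$.
\end{enumerate}
\end{theorem}

The intervals in the first statement cover $(\phi^{-2},1]$. So $w$
and $w^*$ are determined on the whole of $[\phi^{-2},1]$, and there
they do not depend on the curve. Several values are collected in
Table~\ref{tab1}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$u$&$w(u)$&$w^*(u)$&Degree of the parametrisation\\
&&&that attains $w(u)$\\
\hline
$(1/2,1]$&$2$&$1$&1\\
$(2/5,1/2]$&$5/2$&$2$&2\\
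$(5/13,2/5]$&$13/5$&$5/2$&5\\
$(13/34,5/13]$&$34/13$&$13/5$&13\\
$\phi^{-2}$&$\phi^2$&$\phi^2$&\\
$29/76$&$199/76$&$\ge\phi^2$&76\\
$11/29$&$76/29$&$\ge\phi^2$&29\\
\hline
\end{tabular}
\caption{exponents of near misses within $H^{-u}$ of an admissible
point}\label{tab1}
\end{table}

The proofs replace $\cC$ by its osculating nodal cubic. Points where
the equation of that cubic is very small come from the surface
$ABZ=A^3+B^3+1$. This surface has a polynomial self-map of infinite
order, which turns a few simple identities into infinitely many. The
reduction to the surface involves a cube root, and the identities
have to be chosen so that the cube root cancels.

{\bf Remark 1.} The geometric ingredients are known. The surface and
the recursive construction of its integer points go back to
Mordell~\cite{mordell}; see also Mohanty~\cite{mohanty}. The curves
that attain $w(u)$ in the first part of Theorem~\ref{th3} are the
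unicuspidal curves of Fibonacci degree found by
Kashiwara~\cite{kashiwara} and Orevkov~\cite{orevkov}, and Orevkov
obtained them by iterating a birational map attached to a nodal
cubic. The same Fibonacci ratios govern the symplectic staircase of
McDuff and Schlenk~\cite{ms} and the results of Dumnicki, Harbourne,
K\"uronya, Ro\'e and Szemberg~\cite{dhkrs} on valuations of the
plane. Complex rational curves beyond the end of the staircase were
studied by McDuff and Siegel~\cite{msi}. Our lower bounds for
$\dist(Q,\cC)$ are Liouville inequalities of the kind used by
McKinnon and Roth~\cite{mr}. What we add is the application to near
misses, together with families on both sides of $\phi^2$ that are
defined over $\QQ$ for every admissible point.

In Section~\ref{sec2} we choose local coordinates. The families of
rational points are constructed in Section~\ref{sec3}.
Theorems~\ref{th1} and~\ref{th2} are proved in Section~\ref{sec4},
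and Theorem~\ref{th3} in Section~\ref{sec5}. The family with exponent
$76/29$ is written out in Appendix~\ref{app}. Constants implied by
$\ll$, $\gg$ and $\asymp$ may depend on the curve, on $P$ and on the
family under consideration, but not on the point $Q$.

\section{The osculating nodal cubic}\label{sec2}

A projective transformation with rational coefficients changes
heights by bounded factors. If it keeps $P$ in the affine plane, then
it also changes distances near $P$ by bounded factors. It preserves
Zariski density, intersection multiplicities and the rationality of
Taylor coefficients. We may therefore use the following normal form,
which is due to Halphen~\cite{halphen}. We include the proof to show
that it can be reached over~$\QQ$.

\begin{lemma}\label{lem1}
Let $P$ be admissible. After a projective change of coordinates
defined over $\QQ$, the point $P$ is the origin and $\cC$ is given
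near $P$ by
\begin{equation}\label{normal}
y=x^2+cx^5+O(|x|^7),\qquad c\in\QQ\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Meeting $\cC$ at $P$ with multiplicity at least five imposes five
linear conditions with rational coefficients on the six coefficients
of a conic. So the osculating conic is defined over $\QQ$. It is
nonsingular, because every line meets $\cC$ at $P$ with multiplicity
at most two. A nonsingular conic with a rational point can be
transformed over $\QQ$ to $y=x^2$, with that point sent to the
origin. Then $\cC$ becomes $y=x^2+cx^5+ex^6+O(|x|^7)$, where
$c,e\in\QQ$ and $c\ne0$.

For $\mu\in\QQ$ put
$$
E=1+2\mu x+\mu^2y,\qquad x_1=\frac{x+\mu y}{E},\qquad y_1=\frac yE.
$$
Then $y_1-x_1^2=(y-x^2)/E^2$. On $\cC$ we have
$x=x_1+\mu x_1^2+O(|x_1|^3)$ and $E^{-2}=1-4\mu x_1+O(x_1^2)$. Hence
$$
y_1-x_1^2=cx_1^5+(e+c\mu)x_1^6+O(|x_1|^7),
$$
and we take $\mu=-e/c$.
\end{proof}

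From now on we work in the coordinates~\eqref{normal}. Let $\gamma$
be the real cube root of $c$ and put
$$
\xi=\gamma x,\qquad \eta=\gamma^2y,\qquad
N=\xi\eta-\xi^3-\eta^3=c(xy-x^3-cy^3).
$$
Rationality and heights of points always refer to the coordinates
$x,y$. The curve $\cC$ is $\eta=\xi^2+\xi^5+O(|\xi|^7)$.

The cubic $N=0$ has a node at the origin. Let $G(s)=1+s+3s^2+\cdots$
be the solution of $G=1+sG^3$ that is analytic at $s=0$. Then one
branch of the cubic is
$$
\eta=g(\xi):=\xi^2G(\xi^3)=\xi^2+\xi^5+O(\xi^8).
$$
Put $\zeta=\eta-g(\xi)$. Since $N(\xi,g(\xi))=0$, we have
\begin{equation}\label{factor}
N=\zeta\cdot\big(\xi-\eta^2-\eta g(\xi)-g(\xi)^2\big).
\end{equation}
Near the origin the distance to $\cC$ is comparable with the vertical
distance. Therefore
\begin{equation}\label{dist}
\dist(Q,\cC)\asymp\big|\zeta+O(|\xi|^7)\big|
\end{equation}
for all points $Q$ close enough to $P$.

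\section{Constructing rational points}\label{sec3}

\subsection{A cubic surface}

Consider the equation
\begin{equation}\label{surface}
ABZ=A^3+B^3+1.
\end{equation}
We write its solutions in the order $(B,A,Z)$. If $Z\ne0$, then the
point $(\xi,\eta)=(A/Z,B/Z)$ satisfies
\begin{equation}\label{small}
N(\xi,\eta)=Z^{-3}.
\end{equation}

\begin{lemma}\label{lem2}
Let $(B,A,Z)$ be a solution of~\eqref{surface} in a commutative ring.
Put $A'=AZ-B^2$ and $Z'=A'Z-A^2B$. Then
\begin{equation}\label{exchange}
BA'=A^3+1,
\end{equation}
and $T(B,A,Z):=(A,A',Z')$ is again a solution of~\eqref{surface}.
\end{lemma}

\begin{proof}
Equation~\eqref{exchange} is a restatement of~\eqref{surface}. Next,
$$
AZ'=A'(A'+B^2)-A^3B=A'^2+B(BA'-A^3)=A'^2+B.
$$
Multiplying by $A'$ and using~\eqref{exchange} once more gives
$AA'Z'=A'^3+A^3+1$.
\end{proof}

We apply $T$ to solutions in real Laurent polynomials in a variable
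$m$. Let $\Lambda=\QQ[m,m^{-1}]$. Since $\gamma^3\in\QQ$, the set
$\gamma^i\Lambda$ depends only on $i$ modulo $3$. We say that a
solution has {\em type} $(i,j)$ if
$$
B\in\gamma^i\Lambda,\qquad A\in\gamma^j\Lambda,\qquad
Z\in\gamma^{-i-j}\Lambda.
$$
In that case $AZ$ and $B^2$ lie in $\gamma^{-i}\Lambda$, while $A'Z$
and $A^2B$ lie in $\gamma^{i-j}\Lambda$. So $T$ acts on types by
\begin{equation}\label{types}
(i,j)\mapsto(j,-i).
\end{equation}

The degree of a nonzero Laurent polynomial is the largest exponent of
$m$ in it. We call a solution {\em increasing} if $AB\ne0$ and the
degrees $a=\deg A$, $b=\deg B$ satisfy $a>\max\{b,0\}$. Its {\em
signature} is the triple
$$
(p,h,r):=(a-b,\;2a-b,\;5a-2b).
$$
Notice that $r=3h-p$, and that $h=\deg Z$ by~\eqref{surface}. For an
increasing solution,~\eqref{exchange} gives $\deg A'=3a-b>a$. Hence
its image under $T$ is increasing too, and $T$ acts on signatures by
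\begin{equation}\label{shift}
(p,h,r)\mapsto(h,r,3r-h).
\end{equation}
In other words, the signatures of successive images are the
successive triples of terms of a solution of~\eqref{rec}.

\subsection{Specialisation}

\begin{lemma}\label{lem3}
Let $(B,A,Z)$ be an increasing solution with signature $(p,h,r)$ and
of type $(i,j)$, where $i-j\equiv1\pmod3$. Let $\sigma\ge0$ be an
integer such that $m^\sigma A$, $m^\sigma B$ and $m^\sigma Z$ are
polynomials. For large integers $m$, define the point
$$
Q_m=(x,y)=\left(\frac{A(m)}{\gamma Z(m)},\;
\frac{B(m)}{\gamma^2Z(m)}\right).
$$
Then $Q_m\in\QQ^2$ and
$$
H(Q_m)\ll m^{h+\sigma},\qquad |Q_m-P|\asymp m^{-p},\qquad
|\zeta(Q_m)|\asymp m^{-r}.
$$
If $r<7p$, then $\dist(Q_m,\cC)\asymp m^{-r}$.
\end{lemma}

\begin{proof}
The condition $i-j\equiv1$ gives $j-1\equiv i-2\equiv-i-j\pmod3$. So
the homogeneous coordinates $A/\gamma$, $B/\gamma^2$, $Z$ of $Q_m$
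all lie in $\gamma^{-i-j}\Lambda$. After multiplication by
$\gamma^{i+j}m^\sigma$ and by a fixed integer, they become
polynomials in $\ZZ[m]$ of degree at most $h+\sigma$. This proves
that $Q_m$ is rational and bounds its height.

At $Q_m$ we have $|\xi|=|A/Z|\asymp m^{-p}$ and
$|\eta|=|B/Z|\asymp m^{-2p}$. Thus the second factor
in~\eqref{factor} has absolute value $\asymp m^{-p}$,
and~\eqref{small} gives $|\zeta|\asymp m^{-3h+p}=m^{-r}$. The last
statement follows from~\eqref{dist}.
\end{proof}

The points $Q_m$ tend to $P$ and differ from it. In particular,
$H(Q_m)\to\infty$.

\subsection{Three families of solutions}

We first record some properties of the sequences $d_n$ and $\ell_n$.
By~\eqref{rec}, the ratios of consecutive terms are obtained by
iterating the map $\rho\mapsto3-1/\rho$. This map is increasing for
$\rho>0$ and has the fixed points $\phi^{\pm2}$. Hence
$d_{n+1}/d_n$ strictly increases to $\phi^2$, and
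$\ell_{n+1}/\ell_n$ strictly decreases to $\phi^2$. It follows that
$d_{n+1}/d_{n-1}$ strictly increases, $\ell_{n+1}/\ell_{n-1}$
strictly decreases, and
\begin{equation}\label{seven}
\frac{d_n^2}{d_{n-1}^2}<\frac{d_{n+1}}{d_{n-1}}<\phi^4<7\quad(n\ge1),
\qquad \frac{\ell_{n+1}}{\ell_{n-1}}\le\frac{76}{11}<7\quad(n\ge3).
\end{equation}
Also, the value of $e_n^2-3e_ne_{n-1}+e_{n-1}^2$ is constant for any
solution of~\eqref{rec}. This gives
\begin{equation}\label{markov}
d_n^2+d_{n-1}^2+1=3d_nd_{n-1}.
\end{equation}

We say that a sequence of points $Q_m\in\QQ^2$ with $H(Q_m)\to\infty$
has {\em exponents} $(u,v)$ if for all large $m$
$$
|Q_m-P|\ll H(Q_m)^{-u}\quad\mbox{and}\quad
0<\dist(Q_m,\cC)\ll H(Q_m)^{-v}.
$$
If $r<7p$, then the sequence in Lemma~\ref{lem3} has exponents
$\big(\frac p{h+\sigma},\frac r{h+\sigma}\big)$.

\begin{proposition}\label{prop1}
The following sequences of rational points exist.
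\begin{enumerate}
\item For each $n\ge1$, a sequence with exponents
$\big(\frac{d_{n-1}}{d_n},\frac{d_{n+1}}{d_n}\big)$.
\item For each $n\ge3$, a sequence with exponents
$\big(\frac{\ell_{n-1}}{\ell_n},\frac{\ell_{n+1}}{\ell_n}\big)$. The
union of these sequences over all $n\ge3$ is Zariski dense.
\item For each $n\ge1$ and $\lambda\in\NN$, a sequence with exponents
$\big(\frac{d_{n-1}}{d_n},\frac{d_n}{d_{n-1}}\big)$. For fixed $n$,
the union of these sequences over all $\lambda$ is Zariski dense.
\end{enumerate}
Both unions remain Zariski dense if finitely many terms are removed
from each sequence.
\end{proposition}

\begin{proof}
Let $\delta\in\{1,-1\}$ and $t=\gamma^\delta m$. Each solution that
we start from has type $(0,\pm\delta)$ or $(\pm\delta,0)$.
By~\eqref{types}, the same is true after any number of applications
of $T$, with a sign that does not depend on $\delta$. So, once the
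number of applications is fixed, we can choose $\delta$ to satisfy
the congruence in Lemma~\ref{lem3}. We always make this choice.

{\bf 1.} For $n=1$ take the points $(1/m,0)$. For $n\ge2$ start from
$$
(B,A,Z)=(-1,\;t,\;-t^2).
$$
This is an increasing solution of type $(0,\delta)$ and signature
$(1,2,5)$. By~\eqref{shift}, its image under $T^{n-2}$ has signature
$(d_{n-1},d_n,d_{n+1})$. It consists of polynomials, so
Lemma~\ref{lem3} with $\sigma=0$ and~\eqref{seven} give the claim.

{\bf 2.} Start from
\begin{equation}\label{seed}
(B,A,Z)=(-t^2,\;t^3-1,\;3t-t^4).
\end{equation}
Both sides of~\eqref{surface} equal $t^9-4t^6+3t^3$. This solution is
increasing, of type $(-\delta,0)$ and signature $(1,4,11)$. Its image
under $T^{n-1}$ has signature $(\ell_{n-1},\ell_n,\ell_{n+1})$.
Lemma~\ref{lem3} with $\sigma=0$ and~\eqref{seven} give the required
exponents for $n\ge3$.

Let $W(\xi,\eta)$ be a nonzero polynomial. Write
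$$
W(\xi,g(\xi)+\zeta)=\sum_{j\in J}W_j(\xi)\zeta^j,
$$
where $J$ is finite and nonempty, and each $W_j$ is a nonzero
analytic function with a zero of order $\nu_j\ge0$ at the origin.
Along the $n$-th sequence, the $j$-th term of the sum has absolute
value $\asymp m^{-\nu_j\ell_{n-1}-j\ell_{n+1}}$. The ratios
$\ell_{n+1}/\ell_{n-1}$ are pairwise distinct. Hence for all but
finitely many $n$ these exponents are different for different $j$.
For such $n$ one term dominates the others, and $W(Q_m)\ne0$ for all
large $m$. This proves the density.

{\bf 3.} For $n=1$ take the points $(1/m,\lambda/m)$. For $n\ge2$
start from
\begin{equation}\label{seed3}
B=\gamma^\delta m^{-d_n},\qquad A=\lambda m^{-d_{n-1}},\qquad
Z=\frac{A^3+B^3+1}{AB}.
\end{equation}
This is a solution of type $(\delta,0)$, and we apply $T^{n-1}$ to
it. After the first step,~\eqref{exchange} gives the degrees
$(b,a)=(-d_{n-1},d_n)$. So the solution has become increasing, with
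$p=d_n+d_{n-1}$ and $h=2d_n+d_{n-1}$. By~\eqref{shift}, after $s$
further steps its signature is
$$
(d_{s+1}d_n+d_sd_{n-1},\;\;d_{s+2}d_n+d_{s+1}d_{n-1},\;\;
d_{s+3}d_n+d_{s+2}d_{n-1}).
$$
For $s=n-2$, by~\eqref{rec} and~\eqref{markov}, this equals
$$
(3d_{n-1}^2,\;\;3d_{n-1}d_n-1,\;\;3d_n^2).
$$

To find $\sigma$ we follow the orders at $m=0$. If $B$ and $A$ have
poles of orders $d_k$ and $d_{k-1}$ with $k\ge2$, then
by~\eqref{exchange} $A'$ has a pole of order $3d_{k-1}-d_k=d_{k-2}$.
After $n-1$ steps, $B$ and $A$ therefore have simple poles.
By~\eqref{surface}, $Z$ then has at most a simple pole. So we can
take $\sigma=1$, and Lemma~\ref{lem3} with~\eqref{seven} gives the
required exponents.

It remains to check the density. The surface~\eqref{surface} is
irreducible, and $B,A$ are birational coordinates on it.
By~\eqref{exchange}, the map $T$ is birational. By~\eqref{small}, the
map $(B,A,Z)\mapsto(A/Z,B/Z)$ from the surface to the plane is
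dominant. The points~\eqref{seed3} with $\lambda\in\NN$ and
$m\ge m_0(\lambda)$ are Zariski dense in the surface, because their
closure contains infinitely many distinct curves. Hence their images
are Zariski dense in the plane.
\end{proof}

\section{Very close near misses}\label{sec4}

{\bf Proof of Theorem~\ref{th1}.} We use the second statement of
Proposition~\ref{prop1}. The sequence with $n=3$ has exponents
$(11/29,76/29)$, which proves the first claim. For every $n\ge3$ we
have the strict inequality $\ell_{n+1}/\ell_n>\phi^2$. Therefore all
but finitely many terms of the $n$-th sequence satisfy
$0<\dist(Q,\cC)<H(Q)^{-\phi^2}$, also in the original coordinates.
These terms form a Zariski dense set.\hfill$\square$

\medskip
{\bf Proof of Theorem~\ref{th2}.} After permuting the variables we
may assume that $P$ lies in the affine plane, and that near $P$ the
curve $F(x,y,1)=0$ is the graph $\cC$ of an analytic function with
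rational Taylor coefficients. Let $Q$ be a rational point near $P$
and let $\mathbf x$ be its primitive vector of homogeneous
coordinates. Since $P$ is nonsingular,
$$
|\mathbf x|=H(Q),\qquad |F(\mathbf x)|\asymp H(Q)^D\dist(Q,\cC).
$$
If $P$ is admissible, both statements now follow from the sequences
used in the proof of Theorem~\ref{th1}.

Suppose that $P$ is a flex. Let $V$ be a nonzero rational tangent
vector at $P$ and put $Q_m=P+V/m$. Then $H(Q_m)\ll m$ and
$\dist(Q_m,\cC)\ll m^{-3}$. Suppose next that $P$ is sextactic. As in
Lemma~\ref{lem1}, we transform the osculating conic to $y=x^2$ over
$\QQ$, and we put $Q_m=(1/m,1/m^2)$. Then $H(Q_m)\ll m^2$ and
$\dist(Q_m,\cC)\ll m^{-6}$. In both cases
$|F(\mathbf x)|\ll|\mathbf x|^{D-3}$. Since $F$ is irreducible over
$\QQ$ and $D\ge3$, it has only finitely many zeros on the line or on
the conic. So $F(\mathbf x)\ne0$ for large $m$.\hfill$\square$

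\medskip
{\bf Remark 2.} If $P$ is admissible and the number $c$
in~\eqref{normal} is the cube of a rational number, then $76/29$ can
be replaced by $21/8$ in Theorem~\ref{th2}. Indeed, in this case every
solution in $\Lambda$ has every type, and we can use
$T^2(m,-m-1,3)$. It has signature $(3,8,21)$; compare the curve of
degree $8$ in~\cite{orevkov}. Lemma~\ref{lem3} and~\eqref{dist} give
$\dist(Q_m,\cC)\ll H(Q_m)^{-21/8}$. Suppose that infinitely many
$Q_m$ lie on $F=0$. Then our parametrisation of degree $8$ covers
that curve. The covering has degree at least $3$, because the local
parameter $x$ has a triple zero at $m=\infty$. This gives $3D\le8$,
which is impossible.

\section{Lower bounds for the distance to the curve}\label{sec5}

In this section we construct polynomials that are very small near
$P$, and use them to show that the exponents in
Proposition~\ref{prop1} cannot be improved. Define
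\begin{equation}\label{defR}
R_0=\xi,\qquad R_1=\eta,\qquad
R_{n-1}R_{n+1}=R_n^3+N^{d_n}\quad(n\ge1).
\end{equation}
For example, $R_2=\eta-\xi^2$ is the equation of the osculating
conic.

\begin{lemma}\label{lem4}
Each $R_n$ is a polynomial of degree at most $d_n$, and is a power of
$\gamma$ times a polynomial in $\QQ[x,y]$. The polynomials $R_n$ and
$R_{n+1}$ have only finitely many common zeros.
\end{lemma}

\begin{proof}
We work with forms in $\xi,\eta,\theta$ and take
$N=\xi\eta\theta-\xi^3-\eta^3$. This form is irreducible, since it is
linear in $\theta$ with coprime coefficients. We show by induction on
$n\ge1$ that $R_{n-1}$ and $R_n$ are forms of degrees $d_{n-1}$ and
$d_n$, that neither is divisible by $N$, and that
\begin{equation}\label{divis}
R_{n-1}\mid R_n^3+N^{d_n},\qquad R_n\mid R_{n-1}^3+N^{d_{n-1}}.
\end{equation}
This is clear for $n=1$. Suppose that it holds for $n$. Any common
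factor of $R_{n-1}$ and $R_n$ divides a power of $N$, so these forms
are coprime. By~\eqref{defR} and~\eqref{divis}, $R_{n+1}$ is a form
of degree $3d_n-d_{n-1}=d_{n+1}$. It divides $R_n^3+N^{d_n}$, and
hence is not divisible by $N$. Finally, modulo $R_n$ we have
$$
R_{n-1}^3\big(R_{n+1}^3+N^{d_{n+1}}\big)\equiv
N^{3d_n}-N^{d_{n-1}+d_{n+1}}=0.
$$
By coprimality, $R_n$ divides $R_{n+1}^3+N^{d_{n+1}}$. This completes
the induction.

Coprime forms have finitely many common zeros in the projective
plane. Now put $\theta=1$. We have $R_0=\gamma x$, $R_1=\gamma^2y$
and $N\in\QQ[x,y]$. The statement about the coefficients follows
from~\eqref{defR} by induction, because the right hand side lies in
$\QQ[x,y]$ at every step.
\end{proof}

\begin{lemma}\label{lem5}
For every $n\ge1$, in a neighbourhood of the origin one has
$$
|R_n|\ll\max\big\{|\xi|^{d_{n+1}},|\zeta|^{d_{n-1}}\big\}.
$$
\end{lemma}

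\begin{proof}
Put $k_j=d_{j+1}/d_{j-1}$, so that $2=k_1<k_2<\cdots$. For a
convergent power series in $\xi$ and $\zeta$, let $\nu$ be the least
value of $\alpha+k_n\beta$ over the monomials $\xi^\alpha\zeta^\beta$
that occur in it. This is a valuation. Since
$\eta=\zeta+\xi^2+\cdots$, we have $\nu(R_0)=1=d_1$ and
$\nu(R_1)=2=d_2$. By~\eqref{factor}, $\nu(N)=k_n+1$.

We claim that $\nu(R_j)=d_{j+1}$ for $j<n$, and that
$\nu(R_n)\ge d_{n+1}$. Let $1\le j<n$ and suppose that the equalities
hold up to the index $j$. Then
$$
\nu(N^{d_j})=(k_n+1)d_j\ge(k_{j+1}+1)d_j=d_{j+2}+d_j=3d_{j+1}
=\nu(R_j^3),
$$
and the inequality is strict if $j+1<n$. Now~\eqref{defR} gives
$\nu(R_{j+1})\ge3d_{j+1}-d_j=d_{j+2}$, with equality if $j+1<n$. This
proves the claim.

Put $\rho=\max\{|\xi|,|\zeta|^{1/k_n}\}$. Then
$|\xi^\alpha\zeta^\beta|\le\rho^{\alpha+k_n\beta}$, and
$\alpha+k_n\beta\ge d_{n+1}$ for every monomial of $R_n$. Since the
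series converges absolutely, $|R_n|\ll\rho^{d_{n+1}}$ for small
$\rho$. This is the required bound.
\end{proof}

\begin{proposition}\label{prop2}
Let $Q\in\QQ^2$ satisfy $|Q-P|\le H^{-u}$, where $H=H(Q)$ is
sufficiently large.
\begin{enumerate}
\item If $n\ge1$, $u>d_n/d_{n+1}$ and $R_n(Q)\ne0$, then
$\dist(Q,\cC)\gg H^{-d_n/d_{n-1}}$.
\item If $u>3/8$, then $\dist(Q,\cC)\gg H^{u-3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf 1.} By Lemma~\ref{lem4}, clearing denominators gives
$|R_n(Q)|\gg H^{-d_n}$. On the other hand,
$|\xi|^{d_{n+1}}\ll H^{-ud_{n+1}}=o(H^{-d_n})$. Lemma~\ref{lem5} then
implies that $|\zeta|\gg H^{-d_n/d_{n-1}}$. By~\eqref{seven},
$$
7u>\frac{7d_n}{d_{n+1}}>\frac{d_n}{d_{n-1}}.
$$
So $|\xi|^7=o(|\zeta|)$, and the claim follows from~\eqref{dist}.

{\bf 2.} We first show that $N(Q)\ne0$. A rational point $Q\ne P$ on
the cubic $xy=x^3+cy^3$ has $xy\ne0$. Write $y/x=s_1/s_2$ with
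coprime nonzero integers $s_1,s_2$, and put
$S=\max\{|s_1|,|s_2|\}$. Then $Q$ has homogeneous coordinates
$$
(s_1s_2^2:s_1^2s_2:s_2^3+cs_1^3).
$$
These three binary forms have no common zero. Hence $H\asymp S^3$ and
$|Q-P|\gg S^{-1}\gg H^{-1/3}$. For large $H$ this contradicts
$u>3/8$.

Therefore $|N(Q)|\gg H^{-3}$. By~\eqref{factor} we also have
$|N(Q)|\ll|\zeta|H^{-u}$, and so $|\zeta|\gg H^{u-3}$. Since
$7u>3-u$, the claim again follows from~\eqref{dist}.
\end{proof}

{\bf Proof of Theorem~\ref{th3}.} Bounded factors
in~\eqref{system} do not affect $w$ and $w^*$, so we may use the
coordinates~\eqref{normal}. If a sequence has exponents $(u_0,v_0)$,
then for $u\le u_0$, $v<v_0$ and $\epsilon>0$ all but finitely many
of its terms satisfy~\eqref{system}. Hence the first and the third
statements of Proposition~\ref{prop1} give
\begin{equation}\label{lower}
w(u)\ge\frac{d_{n+1}}{d_n},\qquad w^*(u)\ge\frac{d_n}{d_{n-1}}
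\qquad\mbox{for }u\le\frac{d_{n-1}}{d_n}.
\end{equation}

Let $u>d_n/d_{n+1}$, and take $\epsilon$ so small that
$u-\epsilon>d_n/d_{n+1}$. If $v>d_n/d_{n-1}$, then by
Proposition~\ref{prop2} all but finitely many solutions
of~\eqref{system} lie on the curve $R_n=0$. Thus
$w^*(u)\le d_n/d_{n-1}$. Suppose further that $v>d_{n+1}/d_n$. Since
$d_n/d_{n+1}>d_{n+1}/d_{n+2}$, the proposition applies with both $n$
and $n+1$. So all but finitely many solutions are common zeros of
$R_n$ and $R_{n+1}$. By Lemma~\ref{lem4} there are only finitely many
of those, and $w(u)\le d_{n+1}/d_n$. Together with~\eqref{lower},
this proves the first statement.

Let $3/8<u\le\phi^{-2}$. Then~\eqref{lower} holds for every $n$, and
therefore $w^*(u)\ge\phi^2$. The second statement of
Proposition~\ref{prop2}, applied to $u-\epsilon$, gives
$w(u)\le3-u+\epsilon$ for every small $\epsilon>0$. Since
$3-\phi^{-2}=\phi^2$, this proves the second statement.

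Finally, let $u=\ell_{n-1}/\ell_n$ with $n\ge3$. Then
$3/8<11/29\le u<\phi^{-2}$, so $w(u)\le3-u$. The second statement of
Proposition~\ref{prop1} gives
$w(u)\ge\ell_{n+1}/\ell_n=3-u$.\hfill$\square$

\appendix

\section{Formulae for the family of degree 29}\label{app}

Put $s=t^3$. One application of $T$ to~\eqref{seed} gives
$$
\big(s-1,\;\;-t(s^2-3s+3),\;\;t^2(s^3-5s^2+10s-8)\big).
$$
The second application gives $(-t\,U_2(s),\,-U_6(s),\,-t^2U_9(s))$,
where
\begin{align*}
U_2(s)&=s^2-3s+3,\\
U_6(s)&=s^6-8s^5+28s^4-53s^3+55s^2-26s+1,\\
U_9(s)&=s^9-13s^8+78s^7-281s^6+665s^5\\
&\qquad-1062s^4+1126s^3-738s^2+245s-17.
\end{align*}
Equation~\eqref{surface} becomes the identity
$$
U_6^3+sU_2^3-sU_2U_6U_9=1.
$$
The right choice of sign here is $t=\gamma m$. Thus for every curve
of the form~\eqref{normal} the rational points
$$
Q_m=\left(\frac{U_6(cm^3)}{cm^2\,U_9(cm^3)},\;\;
\frac{U_2(cm^3)}{cm\,U_9(cm^3)}\right)
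$$
satisfy $H(Q_m)\ll m^{29}$, $|Q_m-P|\asymp m^{-11}$ and
$\dist(Q_m,\cC)\asymp m^{-76}$ as $m\to\infty$.

\end{document}
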